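\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usetikzlibrary{arrows.meta}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\val}{\operatorname{val}}
\newcommand{\half}{\tfrac12}

\title{Pruning in the plane is hard:\\
planar Hackenbush is PSPACE-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blue-Red Hackenbush is a two-player game in which the players erase
edges of a picture, and whatever loses contact with the ground falls.
We prove that deciding the winner is PSPACE-complete for pictures drawn
without crossings, even when every vertex has degree at most three and
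only two edges touch the ground. Lowering either bound makes the
problem polynomial.
The reduction starts from Hex on planar graphs and adapts a method that
Carboni and Muscillo developed for Hive: one connectivity requirement
enforces all local constraints, and a long countdown makes every
violation lose.
PSPACE-completeness on unrestricted graphs was obtained very recently.
For planar pictures we know of no earlier hardness result, not even
NP-hardness.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The complexity of a game played on graphs is often settled in two
steps. Hardness is first proved for arbitrary graphs, and later for the
planar positions on which people actually play. The Shannon switching
game on vertices~\cite{ET76} was followed in this way by
Hex~\cite{Rei81}, and Geography~\cite{Sch78} by its planar version and
Go~\cite{LS80}. Recent examples are Col~\cite{BH19} and Partizan Arc
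Kayles~\cite{BLT26,TY26}.

We take the second step for Conway's \emph{Blue-Red Hackenbush}, the
game that opens \emph{Winning Ways}~\cite{BCG01}. A position is a
picture made of blue and red edges standing on the ground. Left erases
blue edges and Right erases red ones, and any part that is cut off from
the ground disappears. Every position has a numerical value whose sign
determines the winner~\cite{Con01}, and the game is the standard
illustration of Conway's numbers. The values of paths and trees are easy
to compute. Our question concerns pictures that have cycles but can be
drawn on paper without crossings.

\paragraph{Related work.}
Berlekamp, Conway, and Guy proved NP-hardness on arbitrary graphs using
\emph{redwood beds}, red graphs that stand on many blue
feet~\cite[Chapter~7]{BCG01}; see also~\cite{DH09}. Evaluating a bed
amounts to finding a smallest tree that joins its feet. This argument
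does not survive in the plane. In a picture without crossings, all feet
meet one face of the red graph, and the Steiner tree problem with all
terminals on one face is polynomial~\cite{EMV87}.

Fenner et al.~\cite{FGMST15} showed that a game whose values are all
numbers can be PSPACE-complete. A preprint of December
2026~\cite{Pre26} proves this for Blue-Red Hackenbush itself. We have
seen only part of that preprint. To our knowledge it does not treat
planar pictures, and nothing below depends on it. We claim no priority
for the unrestricted theorem, or for any ingredient the two proofs may
share.

Our method comes from the proof by Carboni and Muscillo that Hive is
EXPTIME-complete~\cite{CM26a}. They enforce the local constraints of a
planar instance through the \emph{One Hive} rule, which forbids
disconnecting the pieces. They join their gadgets by connectors placed
in the faces, and they make deviations lose by ensuring that the
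punishment ends before a long countdown does. Hex on planar graphs has
already served as a source problem for Quoridor~\cite{CM26b} and for
planar Partizan Arc Kayles~\cite{TY26}.

\paragraph{Our contribution.}
We prove that Blue-Red Hackenbush is PSPACE-complete on simple planar
pictures of maximum degree three (Theorem~\ref{thm:main}). Two edges
touching the ground suffice (Theorem~\ref{thm:two}). The bounds on the
degree and on the ground edges are both optimal unless
$\mathrm{P}=\mathrm{PSPACE}$. We also obtain planar hardness for
comparing the value of a one-footed picture with~$1$, and for mis\`ere
play with a single green edge.

Hackenbush has no rule against disconnection, so we impose a One Hive
rule strategically. A red \emph{spine} joins two blue feet, and a
countdown ensures that Right loses if he breaks it. That Right wants to
keep blue feet connected is the observation behind redwood beds. Here
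only two feet are used, and the hardness comes from a contest over blue
edges growing on both sides of the spine. The spine is routed through
the faces of a planar bipartite graph and crosses each edge once, so
keeping it connected enforces one constraint per edge.

\section{Preliminaries}
\label{sec:prelim}

\subsection{The target problem: planar Blue-Red Hackenbush}

A \emph{picture} is a finite connected graph with blue and red edges
and a distinguished vertex, the \emph{ground}. The players alternate.
Left \emph{deletes} a blue edge and Right deletes a red edge. After
each move, the edges no longer connected to the ground \emph{fall} and
are removed too. We keep these two kinds of removal distinct. A player
who cannot move loses.

A picture is \emph{planar} if its graph, including the ground vertex,
is planar. Equivalently, it can be drawn without crossings above a line
that represents the ground. It is \emph{subcubic} if it is simple and
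all vertices other than the ground have degree at most three.

\begin{definition}
An instance of \emph{planar Hackenbush} is a planar subcubic picture.
The question is whether Left wins when she moves first.
\end{definition}

We use the following classical facts.

\begin{theorem}[\cite{Con01,BCG01}]
\label{thm:values}
Every picture $P$ has a dyadic rational value $\val(P)$ such that:
\begin{enumerate}[label=\textup{(\roman*)},itemsep=0pt]
\item Left wins moving first if and only if $\val(P)>0$;
\item values add over pictures that meet only at the ground;
\item every move of Left lowers the value;
\item a single blue ground edge carrying a connected red graph with $e$
edges has value $2^{-e}$, and exchanging the colours gives $-2^{-e}$.
\end{enumerate}
\end{theorem}

\subsection{The source problem: graph-Hex}

\begin{definition}
An instance of \emph{graph-Hex} is a planar graph $H$ with terminals
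$s,t$, in which some other vertices are already white or black. The
uncoloured nonterminal vertices are called \emph{cells}, and each has
degree at most three. The players alternately claim cells, White first,
until none is left. White wins if the white vertices, including the
cells she claimed, join $s$ to $t$.
\end{definition}

\begin{theorem}[Reisch~\cite{Rei81}; see also~\cite{CM26b}]
\label{thm:hex}
Deciding whether White wins graph-Hex is PSPACE-complete.
\end{theorem}

We delete the black vertices and regard the terminals as white. An
extra cell never harms its owner, so a winning strategy remains winning
if the opponent may pass. In particular, adding an isolated cell does
not change the winner. We therefore assume that the number $n$ of cells
is even.

\subsection{The intermediate problem: Harvest}

\begin{definition}
\emph{Harvest} is played on a graph $B$ with vertex weights in
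$\{1,2\}$ and a \emph{quota} $k\ge1$. A vertex is \emph{live} if its
current weight is positive and none of its neighbours has been picked.
Left moves first, and the players alternate.
\begin{itemize}[itemsep=0pt]
\item Left \emph{lowers} by one the weight of any vertex of positive
weight.
\item Right passes or \emph{picks} a live vertex. He adds its current
weight to his score, and its weight becomes zero.
\end{itemize}
Play ends when all weights are zero. Right wins if his score is at
least $k$, and Left wins otherwise. An instance is \emph{admissible} if
$B$ is simple, planar, and bipartite, all degrees lie between $1$ and
$4$, and every vertex of weight $2$ has degree~$1$.
\end{definition}

\subsection{Overview of the proof}

We reduce graph-Hex to admissible Harvest, and admissible Harvest to
planar Hackenbush. Left plays the role of White.

\paragraph{From Hex to Harvest.}
We turn $H$ into a planar directed network whose arcs become small
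gadgets (Section~\ref{sec:gadgets}). The players first claim the cells.
If Left has a connection, she then sends a sequence of threats along
it, and the last threat has no answer. Otherwise Right reaches the
quota by a pairing strategy.

\paragraph{From Harvest to a picture.}
Each vertex of $B$ becomes a blue tree resting on the spine
(Section~\ref{sec:picture}). Right picks a vertex by making its tree
fall. Picking two adjacent vertices would break the spine, which the
countdown punishes. The length of the countdown is chosen so that Right
wins exactly when he can make $k$ edges of these trees fall.

\paragraph{Terminology.}
The graph $H$ has vertices and cells, the network has \emph{nodes} and
\emph{arcs}, and $B$ has weighted vertices. The words \emph{lower} and
\emph{pick} refer to Harvest, while \emph{delete} and \emph{fall} refer
to Hackenbush.

\section{The reduction to Harvest: network and gadgets}
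\label{sec:gadgets}

\subsection{The switching network}

We build a plane directed graph $\mathcal N$ in three steps. Each arc
is either \emph{permanent} or a \emph{switched} arc belonging to one
cell.

First, create a node for each edge of $H$. For each white vertex,
create a node and join it to the node of each incident edge by two
opposite permanent arcs. For a cell, call the nodes of its incident
edges its \emph{ports} $1,2,3$, adding new nodes if there are fewer
than three. Add four nodes $I,I',O,O'$, the permanent arcs
\[
1\to I,\quad 2\to I,\quad 2\to I',\quad 3\to I',\qquad
O\to2,\quad O'\to1,\quad O'\to3,
\]
and a switched arc from each of $I,I'$ to each of $O,O'$. The switched
arcs bound the \emph{private face} of the cell
(Figure~\ref{fig:cell}(a)). Add also two nodes $\sigma,\tau$ and
permanent arcs $\sigma\to s$ and $t\to\tau$.

Second, replace every node of total degree at least four by a directed
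cycle of permanent arcs. The cycle has one node for each incident arc,
in the order given by the drawing.

Third, subdivide each arc into a first half, of \emph{type~$0$}, and a
second half, of \emph{type~$1$}. Of a switched arc that left $I$, only
the first half remains switched. Of a switched arc that left $I'$, only
the second half does. All other halves are permanent.

The network is planar, every node has total degree at most three, and
consecutive arcs have different types. The \emph{source arc} is the arc
leaving $\sigma$, and the \emph{sink arc} is the arc entering $\tau$.
Given a set $S$ of cells, an arc is \emph{usable} if it is permanent or
belongs to a cell of $S$.

\begin{figure}[t]
\centering
\begin{tikzpicture}[>={Stealth},font=\small,
  v/.style={circle,draw,inner sep=1pt,minimum size=6mm}]
\node[v] (I) at (-1,0) {$I$};   \node[v] (J) at (1,0) {$I'$};
\node[v] (O) at (0,1) {$O$};    \node[v] (Q) at (0,-1) {$O'$};
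\node[v] (a) at (-2.3,-1.2) {$1$};
\node[v] (b) at (0,2.4) {$2$};
\node[v] (c) at (2.3,-1.2) {$3$};
\draw[->] (a)--(I); \draw[->] (b) to[bend right=20] (I);
\draw[->] (b) to[bend left=20] (J); \draw[->] (c)--(J);
\draw[->] (O)--(b); \draw[->] (Q)--(a); \draw[->] (Q)--(c);
\draw[->,dashed,thick] (I)--(O); \draw[->,dashed,thick] (I)--(Q);
\draw[->,dashed,thick] (J)--(O); \draw[->,dashed,thick] (J)--(Q);
\node at (0,-2) {(a)};
\begin{scope}[shift={(4.8,0)}]
\node[v] (p) at (0,1.3) {$p_a$};   \node[v] (q) at (2.4,1.3) {$q_a$};
\node[v] (cc) at (1.2,2.1) {$c_a$};\node[v] (d) at (1.2,0.5) {$d_a$};
\node[v,double] (x1) at (0,-0.9) {$x_1$};
\node[v] (x2) at (1.2,-0.9) {$x_2$};\node[v] (x3) at (2.4,-0.9) {$x_3$};
\node[v] (x4) at (3.6,-0.9) {$x_4$};\node[v] (x5) at (4.8,-0.9) {$x_5$};
\draw (p)--(cc)--(q)--(d)--(p); \draw (d)--(x2);
\draw (x1)--(x2)--(x3)--(x4)--(x5);
\draw[dotted,thick] (p)--++(-0.9,0); \draw[dotted,thick] (q)--++(0.9,0);
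\draw[dotted,thick] (x2)--++(0.8,0.8);
\draw[dotted,thick] (x5)--++(-0.5,0.9);
\draw[dotted,thick] (x5)--++(0.5,0.9);
\node at (2.4,-2) {(b)};
\end{scope}
\end{tikzpicture}
\caption{(a) A cell after the first step, with switched arcs dashed.
(b) The gadget of a switched arc $a$ of type $0$ and the control path of
its cell. Only $x_1$ has weight $2$. Dotted edges lead to other arc
gadgets.}
\label{fig:cell}
\end{figure}

\begin{lemma}
\label{lem:network}
The white vertices and $S$ join $s$ to $t$ in $H$ if and only if
$\mathcal N$ has a directed $\sigma$--$\tau$ path of usable arcs. In
that case, some such path contains at most one switched arc of each
cell.
\end{lemma}

\begin{proof}
The second and third steps do not change which switched arcs a path
needs, so consider the network after the first step. Every passage
through a cell uses one of its switched arcs. Hence a path of usable
arcs projects to a walk through white vertices and cells of $S$.
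Conversely, every port has an arc to $I$ or $I'$ and an arc from $O$ or
$O'$, so any port reaches any other through a single switched arc. A
simple $s$--$t$ path therefore lifts to a path of the required kind.
\end{proof}

\subsection{Arc and cell gadgets}

We now define the graph $B$ (Figure~\ref{fig:cell}(b)).

Each arc $a$ becomes a path $p_a\,c_a\,q_a$, with \emph{ends} $p_a,q_a$
and \emph{centre} $c_a$. We omit $p_a$ for the source arc and $q_a$ for
the sink arc. A switched arc has a second centre $d_a$, adjacent to
both ends. Whenever the head of $a$ is the tail of $a'$, we add the
\emph{contact} edge $q_ap_{a'}$.

Each cell $x$ has a \emph{control path} $x_1x_2x_3x_4x_5$. For each of
its four switched arcs $a$, we join $d_a$ to $x_2$ if $a$ has type $0$,
and to $x_5$ if $a$ has type $1$. The vertex $x_1$ has weight $2$, and
all other vertices have weight $1$. If $\mathcal N$ has $A$ arcs, the
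quota is
\[
  k=A+\tfrac52\,n .
\]

\begin{lemma}
This Harvest instance is admissible.
\end{lemma}

\begin{proof}
Draw each arc gadget along its arc, with $d_a$ facing the private face.
A node has degree at most three, so its contacts form a star with at
most two edges. Draw the control path in the private face. The two
switched arcs of each type are consecutive around that face, so no
crossing is needed.

Give colour $i$ to the ends of each arc of type $i$, and colour $1-i$
to its centres. Colour every control path $1,0,1,0,1$. This is a proper
colouring. An end has at most two centres and two contacts as
neighbours, $x_2$ has degree four, and $x_1$ has degree one. All other
vertices have degree between one and three.
\end{proof}

A cell $x$ is \emph{fresh} while $x_1$ has weight $2$. Left
\emph{claims} a fresh cell by lowering $x_1$, and Right claims it by
picking $x_1$.

\subsection{Right's pairing strategy}

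\begin{lemma}
\label{lem:pairing}
Let $W$ be a set of live vertices of weight $1$ that induces a subgraph
of maximum degree at most one. Right can increase his score by
$\lfloor|W|/2\rfloor$ if Left is to move, and by $\lceil|W|/2\rceil$ if
he is to move.
\end{lemma}

\begin{proof}
Split $W$ into pairs so that adjacent vertices are paired. At most one
vertex is left over, and it has no neighbour in $W$. If Right is to move
and there is such a vertex, he picks it. He then takes one vertex from
every pair. When Left lowers a vertex of an unused pair he picks the
other, and otherwise he uses any unused pair. No edge joins two
different pairs, so these picks are legal.
\end{proof}

\begin{lemma}
\label{lem:right-harvest}
If Black wins graph-Hex, then Right wins Harvest.
\end{lemma}

\begin{proof}
While fresh cells remain, Right claims one on every turn according to
Black's strategy. He treats the moves of Left that claim no cell as
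passes. Stop when the last cell is claimed. Let $S$ be the set of
Left's cells, let $\lambda=|S|$ and $\rho=n-\lambda$, and let $j$ count
Left's other moves. Right has scored $2\rho$. If Left is to move then
$j=\rho-\lambda$, and otherwise $j=\rho-\lambda+1$.

Let $Z$ be the set of nodes reachable from $\sigma$ by usable arcs. By
Lemma~\ref{lem:network}, $\tau\notin Z$. Select the following vertices:
\begin{itemize}[itemsep=0pt]
\item $c_a,q_a$ for each usable arc $a$ with tail in $Z$;
\item $p_a,c_a$ for each other usable arc;
\item $c_a,d_a$ for each unusable arc;
\item $x_1,x_2,x_4,x_5$ for each cell $x\in S$, and $x_3,x_4$ for each
other cell.
\end{itemize}
These vertices exist, because the source arc has its tail in $Z$ and
the sink arc does not. If $q_a$ is selected, then the head of $a$ is in
$Z$, so no contact has both endpoints selected. If $d_a$ is selected,
then neither $x_2$ nor $x_5$ is selected in its cell. Thus the selected
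vertices induce a subgraph of maximum degree one, and none of them is
adjacent to a picked vertex.

There are $2(A+\rho+2\lambda)$ selected vertices. All but at most $j$
of them have weight $1$. Since $n$ is even, so is $\rho-\lambda$. In
either case Lemma~\ref{lem:pairing} gives Right a final score of at
least
\[
  2\rho+(A+\rho+2\lambda)-\frac{\rho-\lambda}{2}
  =A+\tfrac52(\rho+\lambda)=k. \qedhere
\]
\end{proof}

\subsection{Threats and deviations}

Left bounds Right's score using three kinds of vertex sets, called
\emph{blocks}.
\begin{itemize}[itemsep=0pt]
\item A \emph{half block} has at most one live vertex, of weight $1$.
It costs $\half$.
\item In a \emph{unit block}, every live vertex has weight $1$ and is
nonadjacent to at most one other live member, its \emph{twin}. It costs
$1$.
\item A \emph{heavy block} is a set $\{x_1,x_2\}$. It costs $\tfrac32$.
\end{itemize}
For example, every arc gadget is a unit block. A block keeps its kind
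when weights drop or vertices cease to be live. A \emph{cover} is a
family of disjoint blocks containing all live vertices. Its
\emph{bound} is Right's current score plus the total cost of the
blocks.

\begin{lemma}
\label{lem:bound}
Left wins if some cover has bound at most $k-\half$ on her turn, or at
most $k-1$ on Right's turn.
\end{lemma}

\begin{proof}
A move of Right raises the bound by at most $\half$. Indeed, a pick in
a half or heavy block leaves no live vertex in it, and scores at most
its cost plus $\half$. A pick in a unit block scores $1$ and leaves at
most the twin, which forms a half block.

If the bound is $k-\half$, the cover has a half or heavy block. Left
lowers the live vertex of the half block and discards the block, or she
lowers $x_1$ and turns the heavy block into a unit block. If the
conversion needs no move, or the bound is already at most $k-1$, she
moves arbitrarily. Hence the bound never exceeds $k-\half$, and neither
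does the score.
\end{proof}

The control paths have two useful properties. Suppose that $x_1$ has
weight at most $1$. First, after any pick on the control path of $x$,
its remaining live vertices form one unit block. For a pick of
$x_1,\dots,x_5$ they lie, respectively, in
\begin{equation}
\label{eq:control}
\{x_3,x_4,x_5\},\quad \{x_4,x_5\},\quad \{x_1,x_5\},\quad
\{x_1,x_2\},\quad \{x_1,x_2,x_3\}.
\end{equation}
Second, for a switched arc $a$ of $x$, two unit blocks cover the
control path together with $d_a$:
\begin{equation}
\label{eq:absorb}
\{x_1,x_2,d_a\},\ \{x_3,x_4,x_5\}\quad\text{(type $0$)},\qquad
\{x_1,x_2,x_3\},\ \{x_4,x_5,d_a\}\quad\text{(type $1$)}.
\end{equation}
If $d_a$ has been picked, its neighbour $x_2$ or $x_5$ is not live.
The sets in \eqref{eq:absorb} then remain unit blocks when $c_a$ takes
the place of $d_a$.

\paragraph{Threats.}
Left starts with the cover formed by the arc gadgets, the heavy blocks
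$\{x_1,x_2\}$, and the unit blocks $\{x_3,x_4,x_5\}$. Its bound is $k$.
She makes two kinds of \emph{threat}. Each reduces the bound from $k$ to
$k-\half$, and a \emph{proper answer} restores it to $k$.

In a \emph{cell threat}, Left claims a fresh cell, whose heavy block
becomes a unit block. A proper answer is to claim another fresh cell.
The heavy block of that cell is then discarded.

\emph{Arc threats} are made only after all cells are claimed. Call a
cell \emph{guarded} if it is fresh, or if Left claimed it and has made
no threat at any of its arcs. Left may threaten at an arc $a$ when
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item no vertex of its gadget has been picked or lowered;
\item $p_a$ is absent or has a picked neighbour;
\item $a$ is permanent or belongs to a guarded cell.
\end{enumerate}
She lowers $c_a$ and replaces the block of $a$ by the half block
$\{q_a\}$, which is empty for the sink arc. If $a$ is switched, she also
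replaces the two blocks of its control path by those in
\eqref{eq:absorb}. The only proper answer is to pick $q_a$, after which
the half block is discarded.

Call a vertex \emph{protected} if it lies on the control path of a
guarded cell, or is a centre of one of that cell's switched arcs.

\begin{lemma}
\label{lem:deviation}
Suppose that a threat is pending and Right does not answer it properly.
Then either Left can force a win, or Right has picked an unprotected
vertex that has a live twin in a unit block.
\end{lemma}

\begin{proof}
The bound before the move is $k-\half$. Suppose first that Right picks
a protected vertex of a cell $x$ claimed by Left. The control path of
$x$ was covered at cost $2$. If the pick lies on it, Right scores $1$
and \eqref{eq:control} covers the rest at cost $1$. If the pick is a
centre of an arc $a$, he scores $1$ and only the other centre of $a$ can
remain live in that gadget. Left discards the block of $a$ and covers
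this centre, together with the control path, by \eqref{eq:absorb} or
its variant with $c_a$. In both cases the bound is still $k-\half$ on
Left's turn.

If $x$ is fresh, the pick is not $x_1$, since that is a proper answer.
Left lowers $x_1$ and uses the same blocks. The control path previously
cost $\tfrac52$ rather than $2$, so the bound is now $k-1$ on Right's
turn.

Every remaining move is a pass or an unprotected pick in a unit block.
A pass, or a pick without a live twin, leaves the bound at $k-\half$ on
Left's turn. In all these cases Lemma~\ref{lem:bound} applies.
\end{proof}

In the exceptional case of the lemma, Left lowers the twin and discards
the block. We call this exchange an \emph{interruption}. It leaves the
same threat pending, with bound $k-\half$ and Right to move. There can
be only finitely many interruptions.

\begin{lemma}
\label{lem:left-harvest}
If White wins graph-Hex, then Left wins Harvest.
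\end{lemma}

\begin{proof}
By Lemma~\ref{lem:deviation}, Left wins unless Right answers each
threat properly, possibly after interruptions. Suppose that he always
does so.

Left first makes cell threats according to White's strategy. Since $n$
is even, Right claims the last cell. By Lemma~\ref{lem:network}, there
is then a path $a_0,\dots,a_\ell$ from the source arc to the sink arc
that is usable for Left's cells and has at most one switched arc of each
cell.

Left repeatedly threatens at $a_i$, where $i$ is the largest index such
that $i=0$ or $q_{a_{i-1}}$ has been picked. A proper answer strictly
increases this index. We check that each threat is available.
Condition~(b) holds by the choice of $i$. Condition~(c) holds because
the earlier arc threats were made at earlier arcs of the path, none of
which shares a cell with $a_i$.

For~(a), the end $q_{a_i}$ has not been picked, by the maximality of
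$i$. The end $p_{a_i}$ has not been picked either, by~(b). No centre of
$a_i$ was picked in an interruption: the centre of a permanent arc has
no twin, and the centres of a switched $a_i$ have been protected
throughout. Left lowers a vertex of an arc gadget only when she
threatens at that arc or after a pick in the vertex's block. So she has
not touched $a_i$ either.

Thus Left always has another threat, and the index increases without
end. This is impossible, since $i\le\ell$. Hence some threat is not
answered properly, and Left wins.
\end{proof}

Theorem~\ref{thm:hex} and Lemmas~\ref{lem:right-harvest}
and~\ref{lem:left-harvest} give the following.

\begin{theorem}
\label{thm:harvest}
Deciding whether Left wins an admissible Harvest instance is
PSPACE-hard.
\end{theorem}

\section{The spine, the countdown and correctness}
\label{sec:picture}

Fix an admissible instance $(B,w,k)$ with a plane drawing of $B$. Let
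$m$ be the number of edges of $B$, and write $\delta(v)$ for the degree
of $v$.

\subsection{Face connectors and the spine}

\begin{lemma}
\label{lem:curve}
There is a simple closed curve that avoids the vertices of $B$ and
crosses every edge exactly once. It can be found in polynomial time.
\end{lemma}

\begin{proof}
Let $V_0$ be one colour class of $B$. Put a new vertex in each face and
join it, inside the face, to all vertices of $V_0$ on the boundary.
These connectors form a connected plane graph containing $V_0$. Indeed,
two faces that share an edge also share its endpoint in $V_0$. Any two
faces are linked by a sequence of such faces, as one sees by following a
curve that avoids the vertices.

Take a spanning tree of the connector graph. It meets each edge of $B$
only at the endpoint in $V_0$. The boundary of a thin neighbourhood of
the tree is the required curve, and walking around the tree lists the
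crossings in order.
\end{proof}

At the crossing with an edge $uv$, place a \emph{diamond}. This is a
red $4$-cycle with two opposite corners on the curve. The other two
corners are \emph{sockets}, one belonging to $u$ and one to $v$, each on
the side of its owner. Join consecutive diamonds by red \emph{links}
along the curve. Replace one link by a path
\[
  \text{diamond}\ -\ \alpha\ -\ \text{ground}\ -\ \beta\ -\
  \text{diamond},
\]
whose outer two edges are red links and whose inner two edges are blue
\emph{feet}. The $m$ diamonds and $m+1$ links form the \emph{spine},
which has $5m+1$ edges.

A \emph{route} is a red path from $\alpha$ to $\beta$. It passes
through one socket of every diamond and has length $L=3m+1$. A socket is
\emph{intact} while both of its red edges are present, and
\emph{damaged} afterwards. A \emph{break} is a move that destroys the
last route. In particular, damaging both sockets of a diamond causes a
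break.

\subsection{Branches and the countdown}

Each vertex $v$ of $B$ becomes a blue tree $T_v$, its \emph{branch}. The
branch has one \emph{spoke} at each socket of $v$, and $w(v)$ further
edges called \emph{fruit}.

If $w(v)=1$, the fruit joins two new vertices, the \emph{hubs}. Each
spoke joins its socket to a hub. Since $\delta(v)\le4$, we can give each
hub at most two spokes, consecutive around $v$. If $w(v)=2$, then $v$
has only one socket. Its branch is a path of three edges that starts
with the spoke.

Let $b=\sum_v(\delta(v)+w(v))\ge2m$ be the total number of branch
edges. Attach to $\alpha$ a red path of $2b$ edges, the \emph{tail}.
Put
\[
  R=2m+2b,\qquad
  h=\Bigl\lfloor\frac{L-1}{2}\Bigr\rfloor\ge m,\qquad
  M=R+h+k-b .
\]
Thus the spine and the tail have $L+R$ edges in total, and
$M=2m+b+h+k\ge5m+1$.

Finally, add the \emph{countdown}: a red ground edge, its \emph{base},
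carrying a blue path of $M$ edges. Call the resulting picture $P$
(Figure~\ref{fig:picture}). The spokes follow the edges of $B$, and the
spine follows the curve, so $P$ is planar. It is also subcubic. For the
instances of Section~\ref{sec:gadgets}, it is constructed in polynomial
time.

\begin{figure}[t]
\centering
\begin{tikzpicture}[font=\small,
  r/.style={red!80!black,thick},
  bl/.style={blue!75!black,line width=2pt}]
\draw[gray,line width=1.5pt] (-2,0)--(11,0);
\draw[bl] (0,0)--(0,2); \draw[bl] (7,0)--(7,2);
\draw[r] (0,2)--(1,2)--(2,2.6)--(3,2)--(4,2)--(5,2.6)--(6,2)--(7,2);
\draw[r] (1,2)--(2,1.4)--(3,2); \draw[r] (4,2)--(5,1.4)--(6,2);
\draw[bl] (2,2.6)--(3,3.3)--(4,3.3)--(5,2.6);
\draw[bl] (2,1.4)--(2,0.5); \draw[bl] (5,1.4)--(5,0.35);
\draw[r] (0,2)--(-0.6,2.5); \draw[r,dotted] (-0.6,2.5)--(-1.5,3.25);
\draw[r] (9,0)--(9,0.7); \draw[bl] (9,0.7)--(9,2.1);
\draw[bl,dotted] (9,2.1)--(9,3.3);
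\foreach \x/\y in {0/2,1/2,2/2.6,2/1.4,3/2,4/2,5/2.6,5/1.4,6/2,7/2,
  3/3.3,4/3.3,2/0.95,2/0.5,5/1.05,5/0.7,5/0.35,-0.6/2.5,
  9/0.7,9/1.4,9/2.1}
  \filldraw[fill=white] (\x,\y) circle (2pt);
\node[above right] at (0,2) {$\alpha$};
\node[above] at (7,2) {$\beta$};
\node[above] at (3.5,3.35) {fruit};
\node[left] at (-1.1,2.7) {tail};
\node[left] at (0,1) {foot}; \node[right] at (7,1) {foot};
\node[right] at (9.1,1.8) {countdown};
\end{tikzpicture}
\caption{The picture for a three-vertex path with weights $1,1,2$. Blue
edges are thick and red edges are thin. The branch of the middle vertex
lies above the spine. The tail and the countdown are abbreviated.}
\label{fig:picture}
\end{figure}

The next lemma replaces the One Hive rule.

\begin{lemma}[Punishment]
\label{lem:break}
Suppose that Right has just made a break, that both feet are present,
and that the countdown has $M'$ blue edges. If the red component of
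$\alpha$ or that of $\beta$ has at most $M'$ edges, then Left wins.
\end{lemma}

\begin{proof}
Let these components have $e_\alpha$ and $e_\beta$ edges. Deleting all
remaining branch edges cannot raise the value. It leaves the countdown
and two separate feet, each carrying a connected red graph. By
Theorem~\ref{thm:values}, the current value is at least
\[
  2^{-e_\alpha}+2^{-e_\beta}-2^{-M'}>0. \qedhere
\]
\end{proof}

\subsection{Faithful simulation}

\begin{lemma}
\label{lem:left-sim}
Suppose that Left wins Harvest. Moving first in $P$, she can play so
that, as long as Right makes no break, she deletes a branch edge on
every turn until none remains, and at most $k-1$ branch edges fall.
\end{lemma}

\begin{proof}
Left simulates a play of Harvest. Let $v$ be an unpicked vertex, and let
$g$ be its current weight. After each of her moves, $T_v$ is in one of
three states.
\begin{itemize}[itemsep=0pt]
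\item \emph{Resting}: it has $g$ fruit edges and at least one spoke, and
all its spokes lie at intact sockets.
\item \emph{Exposed}: it is a path of $g\ge1$ edges starting at a socket
with one red edge.
\item \emph{Empty}: it has no edges, and $g=0$.
\end{itemize}
During the simulation she deletes a spoke only if its socket is damaged.

To lower $v$, Left deletes a fruit edge of a resting branch, the outer
one if there are two, or the last edge of an exposed branch. Nothing
falls, because every remaining spoke has its own support and any
remaining fruit is still attached to a spoke. Her first move is the
first move of her Harvest strategy. She handles Right's moves as
follows.

\emph{Right damages a socket carrying a spoke of a resting branch.}
If the branch has another spoke, Left deletes the spoke at the damaged
socket, and the branch stays resting. Otherwise the branch is a path of
$g+1$ edges. She deletes its last edge, making it exposed or empty.
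Nothing falls, and no Harvest move is recorded.

\emph{Right deletes the red edge supporting an exposed branch $T_v$.}
Its $g$ edges fall, and Left records a pick of $v$. All sockets of $v$
are now damaged, and the same holds for every vertex picked earlier.
There has been no break, so no neighbour of $v$ was picked, and the pick
is legal. Left makes her next Harvest move.

\emph{Right makes any other move.}
No branch edge falls, since every spoke keeps its support. Left records
a pass and makes her next Harvest move.

The number of fallen branch edges equals Right's score, so it stays
below $k$. Once all weights are zero, only spokes at intact sockets
remain. Left then deletes the spoke at a newly damaged socket if there
is one, and any spoke otherwise. No further branch edge falls.
\end{proof}

\begin{lemma}
\label{lem:right-sim}
Suppose that Right wins Harvest. Moving second in $P$, and as long as a
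foot remains, he can use his first $R$ moves to delete the tail and all
spine edges outside one route, so that at least $k$ branch edges fall.
\end{lemma}

\begin{proof}
Right simulates a play of Harvest. When Left deletes an edge in the
branch of an unpicked vertex of positive weight, he records that she
lowered this vertex. When she makes any other move outside the branches
of picked vertices, he records that she lowered an arbitrary vertex of
positive weight. He then follows his Harvest strategy. To pass, he
deletes the last edge of the tail. To pick $v$, he damages one of its
sockets. Moves of Left in the branches of picked vertices are answered
locally, as described next, and are not recorded.

For a picked vertex $v$, let $g_v$ be the score it gave. Let $n_v$ count
the edges of $T_v$ that Left has not deleted, whether present or fallen,
and let $D_v$ count the intact sockets of $v$. Right ensures that after
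each of his moves
\begin{equation}
\label{eq:inv}
  n_v\ge g_v+D_v+1,
  \qquad\text{or}\qquad
  T_v\text{ has vanished and }n_v\ge g_v .
\end{equation}
Just before the pick, $n_v\ge\delta(v)+g_v$ and $D_v=\delta(v)$. The
pick reduces $D_v$ and so establishes \eqref{eq:inv}. No move of Right
can destroy it.

If Left deletes an edge of $T_v$, we still have $n_v\ge g_v+D_v$. If
$D_v>0$, Right damages another socket of $v$. If $D_v=0$ and $n_v>g_v$,
no answer is needed and he shortens the tail. Suppose that $D_v=0$ and
$n_v=g_v$. Then at most one spoke is present, because either $n_v=1$ or
$v$ has initial weight $2$ and only one socket. If a spoke is present,
Right deletes the one red edge at its socket and the branch falls. If
none is, the branch has already vanished and he shortens the tail. In
each case \eqref{eq:inv} holds again.

The simulation has at most $\sum_v w(v)\le b$ rounds, and Left makes at
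most $b$ unrecorded moves. The tail is therefore long enough. Right
damages only sockets of picked vertices, which form an independent set,
so a route always remains.

When the simulation ends, Right fixes a route that avoids the sockets of
all picked vertices. He deletes the remaining tail and spine edges
outside it one at a time. He gives priority to the local answers above,
and shortens the tail only from its end. Both corners of each diamond
on the curve belong to the route, so no red edge falls. He thus makes
exactly $R$ moves in total. At the end, the sockets of picked vertices
have no red edges, so their branches have vanished. By \eqref{eq:inv},
at least $\sum_v g_v\ge k$ branch edges have fallen.
\end{proof}

\subsection{Correctness and complexity}

\begin{theorem}[Correctness of the reduction]
\label{thm:correct}
Left wins the Harvest instance if and only if she wins $P$ moving first.
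\end{theorem}

\begin{proof}[Completeness]
Left follows Lemma~\ref{lem:left-sim}. Once no branch edge remains, she
deletes the last edge of the countdown on every turn. If Right deletes
the base of the countdown, she deletes her two feet in succession and
wins.

Suppose that Right has made $r$ moves, none of them a break or the
deletion of the base. A route remains, so $r\le R$. Let $M'$ be the
number of blue countdown edges after Left's next move. If she has not
played in the countdown by then, $M'=M$. Otherwise at least $b-k+1$ of
her $r+1$ moves were in the branches, and
\begin{equation}
\label{eq:time}
  M'\ge M-(r+1)+(b-k+1)=h+R-r .
\end{equation}
The right-hand side is nonnegative, so her prescribed move always
exists. Hence Right must eventually delete the base or make a break.

Suppose that his move number $r+1$ is a break. If $M'=M$, the red
component of $\beta$ does not contain the tail, so it has at most
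$5m+1\le M'$ edges. Otherwise, the components of $\alpha$ and $\beta$
together have at most $L+R-r-1$ edges. By \eqref{eq:time}, the smaller
one has at most
\[
  \Bigl\lfloor\frac{L-1+R-r}{2}\Bigr\rfloor\le h+R-r\le M'
\]
edges. In both cases Left wins by Lemma~\ref{lem:break}.
\end{proof}

\begin{proof}[Soundness]
Suppose that Right wins Harvest. Whenever Left deletes her last foot,
only the countdown remains, and Right wins by deleting its base. It
suffices to show that he can answer all her earlier moves without using
the base.

For $R$ rounds he follows Lemma~\ref{lem:right-sim}. Let $f\in\{1,2\}$
feet remain after these rounds. Left has deleted $R-(2-f)$ other blue
edges, and at least $k$ have fallen. The number of remaining blue edges
other than feet is therefore at most
\[
  b+M-k-R+2-f=h+2-f .
\]
So she can make at most $h+1$ more moves before deleting her last foot.

Right answers these moves on the route. If only one foot is present at
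his next turn, he deletes the route edge by edge from its other end.
This gives him $L\ge h+1$ moves. If both feet are present, he first
deletes a middle edge of the route, leaving a red path of at least $h$
edges on each foot. From then on he deletes the last edge of one of
these paths whose foot is still present. The path on the foot that
survives longer guarantees him $h$ such moves. In either case he has the
$h+1$ answers he needs.
\end{proof}

\begin{theorem}
\label{thm:main}
Planar Hackenbush is PSPACE-complete.
\end{theorem}

\begin{proof}
Hardness follows from Theorems~\ref{thm:harvest}
and~\ref{thm:correct}. Every move removes an edge, so a depth-first
search of the game tree uses polynomial space.
\end{proof}

\section{Reducing the number of ground edges}
\label{sec:ground}

The picture $P$ has three ground edges. To \emph{raise} a picture, turn
its ground into an ordinary vertex and join it to a new ground by one
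edge, the \emph{trunk}. This operation preserves planarity. It is a case
of Conway's ordinal sum~\cite{Con01}, and the following property is
standard.

\begin{lemma}
\label{lem:trunk}
Raise a picture $P_1$ on a blue trunk and a picture $P_2$ on a red
trunk. For either first player, the sum of the raised pictures has the
same winner as $P_1+P_2$.
\end{lemma}

\begin{proof}
The winner of $P_1+P_2$ follows a winning strategy above the trunks. The
opponent must eventually delete their own trunk. The winner then deletes
the other trunk, and no edge remains.
\end{proof}

\begin{theorem}
\label{thm:two}
Planar Hackenbush is PSPACE-complete for pictures with exactly two
ground edges.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:trunk}, taking for $P_2$ the countdown and for
$P_1$ the rest of $P$. The tops of the trunks have degrees three and
two, so the picture is still subcubic.
\end{proof}

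\begin{remark}
Both bounds are tight. If there is only one ground edge, its owner wins
by deleting it. If all vertices other than the ground have degree at
most two, the picture is a sum of paths standing on one end or on both.
Paths of the first kind are evaluated in polynomial time~\cite{BCG01}.
Every move in a path of the second kind leaves at most two paths of the
first kind, so the simplicity rule gives its value in polynomial time as
well.
\end{remark}

In \emph{mis\`ere} play, a player who cannot move wins. Stewart showed
that mis\`ere Blue-Red Hackenbush is polynomial, and that it becomes
NP-hard when \emph{green} edges, which either player may delete, are
allowed~\cite{Ste12}.

\begin{corollary}
The following problems are PSPACE-complete for planar subcubic pictures
with a single ground edge:
\begin{enumerate}[label=\textup{(\roman*)},itemsep=0pt]
\item deciding whether a blue-red picture has value greater than $1$;
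\item deciding whether Left wins moving first in mis\`ere play, when the
ground edge is green and all other edges are blue or red.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $P'$ be a picture from Theorem~\ref{thm:two}. Raising it keeps it
subcubic. For~(i), raise it on a blue trunk. By Lemma~\ref{lem:trunk}
with $P_2$ empty, the raised picture has value greater than $1$ exactly
when Left wins $P'$ moving first. For~(ii), raise it on a green trunk.
Deleting that trunk loses at once, so the mis\`ere winner is the normal
winner of $P'$, as observed in~\cite{MMN12}. Both problems are decided
by searching a game tree of polynomial depth, after adding one red
ground edge in case~(i).
\end{proof}

\section{Conclusions}

Blue-Red Hackenbush remains PSPACE-complete on pictures without
crossings, with maximum degree three and two ground edges. In the
reduction, blue branches record the moves of Harvest, the connectivity
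of one red spine enforces independence, and the countdown makes that
connectivity compulsory.

Two questions seem natural. Our pictures have unbounded treewidth,
whereas trees are easy; what is the complexity for outerplanar pictures,
or for bounded treewidth? Also, the reduction only distinguishes values
that may be exponentially close. Can the value of a planar picture be
approximated within an additive constant in polynomial time?

\end{document}
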